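# A sine wave is a hard input for Shellsort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zang (2026) proved a polynomial lower bound for Shellsort when the gaps stay within a bounded distance of a geometric progression with rational ratio. For Tokuda's gaps the bound is $\Omega(N^{1.2695\ldots})$. We give a short elementary proof of the full theorem by exhibiting a hard input, $x_i=i+N\sin(2\pi i/P)$. For a suitable period $P$, the large gaps make no swaps on this input, so the small gaps must remove all of its $\Omega(N^2)$ inversions.

## 1. The theorem and its history

A *gap sequence* $L$ is a decreasing list of positive integers ending in $1$. For each gap $h$ in turn, Shellsort insertion-sorts every residue class of positions modulo $h$, by swapping out-of-order keys at distance $h$. On $N$ keys, gaps $h\ge N$ do nothing, and we discard them. Let $W(N,L)$ be the maximum number of swaps over all permutations of $N$ keys.

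**Theorem 1** (Zang [9, Theorem 3]). *Fix integers $a>b\ge1$ and reals $q,d>0$, and put*

$$\beta=\frac{\log(a/b)}{\log(a^2/b)}.$$

*For each $N$, let $L_N$ be a gap sequence in which every gap is within $d$ of some term $q(a/b)^n$, $n\in\mathbb Z$. Then*

$$W(N,L_N)=\Omega(N^{1+\beta}).$$

This is the main theorem of [9]. It is stated there for coprime $a>b>1$, with the same exponent written as $\beta=(\log_ba-1)/(2\log_ba-1)$. Tokuda's gaps [7] are $\lceil(9(9/4)^n-4)/5\rceil$. They satisfy the hypothesis with $a=9$, $b=4$, $q=9/5$ and $d=1$, which gives $\beta=0.2695\ldots$

### Previous results and proofs

Pratt [6] proved an $\Omega(N^{3/2})$ bound for nearly geometric gaps with integer ratio, which corresponds to $b=1$. For arbitrary sequences of $O(\log N)$ gaps, the bounds of Poonen [5] and Plaxton and Suel [4] give $N^{1+\Omega(1/\sqrt{\log N})}$. Liu [3] quotes Theorem 1 and proves a matching upper bound, up to polylogarithmic factors, for one sequence that it covers.

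Zang's proof uses the complex potential $\sum_i\sigma(i)z^i$ of a permutation $\sigma$, where $|z|=1$. It has four parts:

1. Bound the change in potential, swap by swap for the large gaps and through total displacement for the small gaps.
2. Show that some permutation has potential of modulus $\Omega(N^2)$. This is a rearrangement lemma, proved by a three-case computation.
3. Bound the potential of the sorted permutation.
4. Choose $z$ by clearing denominators in the progression.

Zhao and Ni [10, Appendix B] give a streamlined form of this method for $N$th roots of unity. They keep part 1. They replace parts 2 and 3 by a rearrangement inequality, an average over phases, and Jensen's inequality for a random permutation. I know of no other approach to Theorem 1 in the literature.

### What is new

The contribution is the explicit input $i+N\sin(2\pi i/P)$ and the proof it gives. **Parts 1–3 are replaced by a one-line inequality and a direct count of inversions.** There is no potential function and no rearrangement lemma. The large passes need no cost analysis, because they move nothing.

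Two ingredients are borrowed. The first is the classical plan of finding an input that is sorted for the large gaps but has many inversions; see [5, 6, 8] and [10, Section 4]. That plan is usually carried out by studying nonnegative integer combinations of the gaps, which the sine wave makes unnecessary. The second is the clearing of denominators in part 4, which is Zang's idea.

Section 2 is the complete proof and uses no outside result. Section 3 shows that the same input also proves the other result announced in the abstract of [9].

## 2. The proof

Write $\|t\|$ for the distance from $t$ to the nearest integer. An *inversion* is a pair of keys in which the larger stands to the left of the smaller.

**Lemma.** *Let $P$ and $H$ be real numbers with $3\le P\le N$ and $H>0$. Suppose that*

$$2\pi N\,\|h/P\|<h\qquad\text{for every gap } h>H \text{ of } L. \tag{1}$$

*Then $W(N,L)\ge N^2/(288H)$.*

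**Proof.** Run Shellsort on

$$x_i=i+N\sin(2\pi i/P),\qquad 1\le i\le N.$$

To obtain a permutation, replace the keys by their ranks, breaking ties arbitrarily. This preserves all strict inequalities between keys, and we use no others.

*The large gaps do nothing.* The function $\sin(2\pi t)$ has period $1$ and slope at most $2\pi$ in absolute value. So for each gap $h>H$ and each $i\le N-h$, condition (1) gives

$$x_{i+h}-x_i\ \ge\ h-2\pi N\|h/P\|\ >\ 0 .$$

These gaps come first, so their passes make no swaps.

*There are many inversions.* The interval $(0,N]$ contains $r=\lfloor N/P\rfloor\ge N/(2P)$ full periods of the wave. Each period contains a *crest*, where the sine is at least $1/2$, followed by a *trough*, where it is at most $-1/2$. Each crest or trough is an interval of length $P/3$, so it contains at least $\lfloor P/3\rfloor\ge P/6$ positions.

Keys on crests exceed $N/2$, and keys in troughs are at most $N/2$. Hence every crest key forms an inversion with every later trough key. There are $r(r+1)/2$ pairs consisting of a crest and a later trough, so the number of inversions is at least

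$$\frac{r(r+1)}2\Big(\frac P6\Big)^2\ \ge\ \frac12\cdot\frac N{2P}\cdot\frac NP\cdot\frac{P^2}{36}\ =\ \frac{N^2}{144}.$$

*The small gaps remove them slowly.* A swap at distance $h\le H$ changes the relative order of only $2h-1<2H$ pairs of keys: the swapped pair, and each swapped key with each of the $h-1$ keys between them. Sorting therefore takes at least $N^2/(288H)$ swaps. ∎

**Proof of Theorem 1.** Implied constants depend only on $a,b,q,d$. Let $g$ be the least term of the progression with $g\ge N+d$, so that $g=\Theta(N)$. Let $k=\lfloor\log N/\log(a^2/b)\rfloor$. By the definition of $\beta$,

$$(a/b)^k=\Theta(N^{\beta})\qquad\text{and}\qquad a^k=\Theta(N^{1-\beta}).$$

Put

$$P=\frac g{a^k}=\Theta(N^{\beta}),\qquad H=g\Big(\frac ba\Big)^k+d+\frac{2\pi Nd}{P}=\Theta(N^{1-\beta}).$$

Since $0<\beta<1$, we have $3\le P\le N$ for all large $N$.

A gap $h$ with $H<h<N$ is within $d$ of a term of the progression, and that term lies between $g(b/a)^k$ and $g$. So for some integer $j$ with $0\le j\le k$, the term equals

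$$g(b/a)^j=a^{k-j}\,b^{\,j}\,P,$$

which is an integer multiple of $P$. Thus

$$2\pi N\|h/P\|\le 2\pi Nd/P\le H<h.$$

This is (1), and the lemma gives $W(N,L_N)\ge N^2/(288H)=\Omega(N^{1+\beta})$. ∎

## 3. Two further consequences

Nothing in this section is needed for Theorem 1.

### The order of the passes does not matter

An array is *$h$-sorted* if every two keys at distance $h$ are in order. A classical theorem says that an $h$-sorted array remains $h$-sorted after a Shellsort pass with any gap (Gale and Karp [1]; Knuth [2, §5.2.1, Theorem K]).

Our input is $h$-sorted for every gap $h>H$, so those passes make no swaps wherever they occur. Hence the lemma and Theorem 1 also hold when the gaps are used in any order, with repetitions allowed. The potential arguments in [9, 10] use the assumption that the large gaps come first.

### Nearly linear time requires many large gaps

**Theorem 2.** *Fix $C,\mu>0$, and suppose that $W(N,L_N)\le CN(\log N)^\mu$ for all large $N$. Then at least*

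$$\Big(\frac1\mu-o(1)\Big)\frac{\log N}{\log\log N}$$

*gaps of $L_N$ exceed $N/(289\,C(\log N)^\mu)$.*

This contains [9, Theorem 6], which has $1/(2\mu+\varepsilon)$ in place of $1/\mu-o(1)$. The better constant is not new, since it also follows from [10, Appendix C]. As in both papers, the period is found by Dirichlet's pigeonhole argument.

**Proof.** Let $N$ be large. Put $K=289\,C(\log N)^\mu$, $H=N/K$ and $Q=\lceil2\pi K\rceil$. Let $h_1,\dots,h_s$ be the gaps exceeding $H$, and suppose that $Q^s\le N/3$.

Cut $[0,1)^s$ into $Q^s$ half-open cubes of side $1/Q$. Two of the $Q^s+1$ points

$$(jh_1/N,\dots,jh_s/N)\bmod 1,\qquad j=0,1,\dots,Q^s,$$

lie in the same cube. The difference of their indices is an integer $u$ with $1\le u\le N/3$ and $\|uh_i/N\|<1/Q$ for all $i$. (If $s=0$, take $u=1$.) Then $P=N/u$ lies in $[3,N]$, and

$$2\pi N\|h_i/P\|<2\pi N/Q\le H<h_i\qquad(1\le i\le s).$$

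The lemma gives $W(N,L_N)\ge NK/288>CN(\log N)^\mu$, a contradiction.

Therefore $s>\log(N/3)/\log Q$. Since $\log Q=\mu\log\log N+O(1)$, the theorem follows. ∎
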